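# The Gelfand–Levitan trace formula in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first regularized trace of $-\Delta+V$ on compact surfaces and planar domains, for square-integrable $V$. On every polygon, and on every surface with ergodic geodesic or billiard flow, we prove
$$\sum_k\big(\mu_k-\lambda_k-\langle V\varphi_k,\varphi_k\rangle\big)=-\frac1{8\pi}\int (V-\langle V\rangle)^2 .$$
The partial sums converge along a set of energies of density one, and $V$ may be complex. For real $V$ we prove a formula on an arbitrary compact surface, in which the mean $\langle V\rangle$ is replaced by the average of $V$ along trajectories. In dimension three and higher the series diverges for every nonconstant real $C^1$ potential.

## 1. Introduction

### 1.1. The problem and earlier results

Gelfand and Levitan [GL] proved that the Dirichlet eigenvalues of $-y''+qy$ on $[0,\pi]$ satisfy $\sum(\mu_k-k^2)=-\frac14(q(0)+q(\pi))$ when $q$ is smooth with mean zero. In general, let $H$ have eigenvalues $\lambda_k$ and orthonormal eigenfunctions $\varphi_k$, and let $H+V$ have eigenvalues $\mu_k$. The basic problem of the theory of regularized traces [SP2] is to sum the series
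$$\sum_k\big(\mu_k-\lambda_k-\langle V\varphi_k,\varphi_k\rangle\big). \tag{1}$$

For regular ordinary differential operators the first regularized trace is known in great generality [NSZ, GN1, GN2]. It is usually linear in the potential. An exception is a second-order operator perturbed by a measure with atoms $h_j$. There the second order of perturbation theory survives and contributes $-\frac18\sum h_j^2$. This was found by Savchuk and Shkalikov [SS], and extended to all regular boundary conditions by Galkovskii and Nazarov [GN1]. Our starting point is that in two dimensions ordinary potentials have this same critical strength.

Much less is known for partial differential operators.

* Abstract theorems show that (1), with suitable brackets, vanishes for bounded $V$ if $H$ has trace class resolvent [SP1]. For self-adjoint $V$ it suffices that $\#\{\lambda_k\le E\}=o(E)$ [MF]. On a surface this covers $(-\Delta)^s$ for $s>1$ (see also [D]), but not the Laplacian.
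* The sum has been computed for models whose spectrum consists of separated clusters. These include the sphere ([SD] for odd potentials; Sadovnichii and Fazullin for $V\in W^1_2$, see the account in [Zy]), Zoll surfaces [Zy], and the harmonic oscillator [FM].
* For the Laplacian on a square, Fazullin [F] obtained the formula in 2022 for potentials of a special form, and left the general case as a conjecture.

To our knowledge, (1) had not been summed for general potentials on any bounded planar domain, or on any negatively curved surface.

### 1.2. Results

Let $M$ be a compact connected smooth Riemannian surface. It is either closed, or a domain in a closed surface with a Lipschitz boundary made of finitely many smooth arcs. Let $H=-\Delta$, with Dirichlet conditions, and let $\lambda_1\le\lambda_2\le\dots$ be its eigenvalues. Put $r_k=\sqrt{\lambda_k}$.

Let $V\in L^2(M;\mathbb C)$, with mean $\langle V\rangle$ and matrix elements $V_{jk}=\langle V\varphi_k,\varphi_j\rangle$. The operator $V(H+1)^{-1}$ is Hilbert–Schmidt, so $H+V$ has compact resolvent. We list its eigenvalues $\mu_k$ by increasing real part, with algebraic multiplicity, and set
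$$S(E)=\sum_{\lambda_k\le E}(\mu_k-\lambda_k-V_{kk}).$$

The geodesic or billiard flow $\Phi_t$ is defined almost everywhere on the unit tangent bundle $SM$ and preserves $dm=dx\,d\theta/2\pi$. Put
$$V^{\rm av}=\lim_{T\to\infty}\frac1T\int_0^TV\circ\Phi_t\,dt\quad\text{in }L^2(SM).$$

We say that $F(E)\to c$ *in density* if $F(E)\to c$ as $E\to\infty$ along a set of Lebesgue density one. Equivalently, $\{E:|F(E)-c|>\varepsilon\}$ has density zero for each $\varepsilon>0$. We say that $F(E)\to c$ *in mean* if $\int_0^X|F-c|\,dE=o(X)$. Convergence in mean implies convergence in density. Convergence of $S(E)$ in density implies that (1) converges with brackets, which is the customary meaning of a trace formula. The brackets may depend on $V$.

**Theorem A.** *Let $V\in L^2(M;\mathbb C)$ and suppose that $V^{\rm av}$ is constant. Then*
$$S(E)\longrightarrow-\frac1{8\pi}\int_M(V-\langle V\rangle)^2\,dx\quad\text{in density}. \tag{2}$$
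*If $V$ is real, the convergence also holds in mean. The hypothesis holds for every $V$ if $M$ is a Euclidean polygon or a flat torus, or if $\Phi_t$ is ergodic.*

In particular, this settles the general case on the square. It also covers all closed surfaces of negative curvature, and the Sinai and Bunimovich billiards. In the original form of Gelfand and Levitan it reads as follows.

**Corollary B.** *Let $V$ be real with $\langle V\rangle=0$, and put $\mathcal S(V)=\lim_{t\downarrow0}\sum_k e^{-t\lambda_k}(\mu_k-\lambda_k)$.*

*(a) If $M$ is closed, with ergodic geodesic flow and Gauss curvature $K_M$, and $V\in L^2$, then*
$$\mathcal S(V)=\frac1{12\pi}\int_MK_MV-\frac1{8\pi}\int_MV^2 .$$

*(b) If $M$ is a polygon with vertices $v$, interior angles $\theta_v$ and outward normal $n$, and $V\in C^1(M)$ satisfies $\int_{\partial M}V=0$, then*
$$\mathcal S(V)=\sum_v\frac{\pi^2-\theta_v^2}{24\pi\theta_v}\,V(v)+\frac1{8\pi}\int_{\partial M}\partial_nV-\frac1{8\pi}\int_MV^2 .$$

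On a general surface $V$ can couple nearby eigenvalues strongly, and the first-order correction must take this into account. By a *partition* we mean a partition of $\mathbb N$ into finite intervals $I$, called clusters, whose widths $\max_{j,k\in I}|r_j-r_k|$ tend to zero. Write $j\sim k$ if $j$ and $k$ lie in the same cluster.

Let $\nu_k$, $k\in I$, be the eigenvalues of the matrix $(\lambda_j\delta_{jk}+V_{jk})_{j,k\in I}$. These are the eigenvalues predicted by first-order degenerate perturbation theory, and $\sum_I\nu_k=\sum_I(\lambda_k+V_{kk})$. The partition is *admissible for $V$* if different clusters do not resonate, in the sense that
$$\lim_{\varepsilon\to0}\ \limsup_{r\to\infty}\ \frac1{r^2}\sum_{r_j\le r}\ \sum_{k\not\sim j,\ |r_k-r_j|\le\varepsilon}|V_{jk}|^2=0. \tag{3}$$

**Theorem C.** *(a) Every $M$ has a partition that is admissible for all $V\in L^2(M;\mathbb C)$.*

*(b) Let a partition be admissible for $V\in L^2(M;\mathbb C)$. Assume that $V$ is real or that all clusters are singletons. Then*
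$$\sum_{\operatorname{Re}\mu_k<E}\mu_k-\sum_{\operatorname{Re}\nu_k<E}\nu_k\longrightarrow-\frac1{8\pi}\int_{SM}(V-V^{\rm av})^2\,dm\quad\text{in density}. \tag{4}$$
*The two sums have the same number of terms for $E$ in a set of density one.*

Theorem C makes no dynamical assumption. On the sphere the eigenspaces form an admissible partition, and (4) gives the known value. On the unit disk, with the standard eigenbasis, singletons are admissible for every $V$ (Section 4). Thus (4) holds there with $\nu_k=\lambda_k+V_{kk}$. If $v(\rho)$ is the angular mean of $V$, the limit is
$$-\frac1{8\pi}\int_M V^2+\frac1{2\pi}\int_0^1\Big(\int_p^1\frac{v(\rho)\,\rho\,d\rho}{\sqrt{\rho^2-p^2}}\Big)^2\frac{dp}{\sqrt{1-p^2}} .$$

The last theorem shows that the dynamical hypothesis, the exceptional energies and the restriction on dimension cannot be dropped from Theorem A.

**Theorem D.** *(a) Let $V$ be real and bounded. If (2) holds for $aV$ along a sequence of nonzero reals $a\to0$, then $\sum_{\lambda_k\le E}|V_{kk}-\langle V\rangle|^2=o(E)$. In particular, (2) fails on the disk for $a|x|^2$, for all small real $a\ne0$.*

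*(b) On $(0,\pi)^2$, let $V(x,y)=q(x)$, where $q$ is real and nonconstant and $\|q\|_\infty<\frac12$. Then $S(E)$ has no finite ordinary limit.*

*(c) On a compact connected manifold of dimension $d\ge3$, closed or with smooth Dirichlet boundary, let $V\in C^1$ be real and nonconstant. Then, for some $c>0$ and all large $N$, the $N$-th partial sum of (1) is at most $-cN^{1-2/d}$.*

The proof of Theorem C needs no spectral gaps. A maximal inequality shows that, for most $E$, the perturbation series converges on the whole line $\operatorname{Re}z=E$ and only its second term survives (Section 5). That term has a sharp cutoff at $E$. We evaluate it by a symmetry argument that requires no information about periodic orbits (Lemma 2).

The idea of averaging the perturbation is Weinstein's [W], and the description of matrix elements by a classical spectral measure is Zelditch's [Ze]. The dynamical input for polygons (Section 8) adapts an argument from [O].

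## 2. Standard tools

Let $\Psi$ be the class of classical pseudodifferential operators of order zero whose kernels are compactly supported in $M^\circ\times M^\circ$. We denote the principal symbol of $B\in\Psi$ by $b$ and regard it as a function on $SM$. We use three known facts.

**(T1)** The heat kernel satisfies $h_t(x,x)\le C/t$ for $t\le1$. Hence $\sum_{r_k\le r}|\varphi_k(x)|^2\le Cr^2$ for $r\ge1$.

**(T2) Local Weyl law** ([H, §29.1], [SV, §1.8]). For $B\in\Psi$,
$$\sum_{r_k\le r}\langle B\varphi_k,\varphi_k\rangle=\frac{r^2}{4\pi}\int b\,dm+O(r).$$
The boundary plays no role here. By finite propagation speed, $\operatorname{Tr}(B\cos t\sqrt H)$ for small $t$ is the same as on a closed surface. The Fourier Tauberian theorem applies because $B$ is a linear combination of nonnegative elements of $\Psi$.

**(T3) Egorov's theorem** (see [ZZ] for billiards). For each $t$ there is an open set $O_t\subset SM^\circ$ of full measure with the following property. If $B\in\Psi$ is microsupported in $O_t$ and $\psi\in C_c^\infty(M^\circ)$, then $\psi e^{it\sqrt H}Be^{-it\sqrt H}\psi$ is a compact operator plus an element of $\Psi$ with principal symbol $\psi^2\,(b\circ\Phi_t)$. For $O_t$ one takes the vectors whose trajectories, up to times $\pm(|t|+1)$, have finitely many reflections, all transversal and at smooth boundary points.

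Fix a partition. A *frame* is a sequence $(e_k,s_k)$ such that $(e_k)_{k\in I}$ is an orthonormal basis of $\operatorname{span}(\varphi_k)_{k\in I}$ for each cluster $I$, and such that $s_k\ge0$ and $s_k-r_k\to0$. Define $P$ by $Pe_k=s_ke_k$.

The sum bound in (T1), and (T2) and (T3), remain true with $(e_k,s_k,P)$ in place of $(\varphi_k,r_k,\sqrt H)$. For (T1), note that sums over whole clusters do not depend on the basis. For (T2), write $B=\psi B\psi$ with a real $\psi\in C_c^\infty(M^\circ)$. For large $r$ the two sums differ only on clusters lying in $[r-1,r+1]$. These contribute $O(\sum_{|r_k-r|\le1}\|\psi\varphi_k\|^2)=O(r)$. For (T3), the operator $e^{itP}-e^{it\sqrt H}$ is block diagonal with block norms tending to zero, so it is compact.

By (T1), (T2) and density, every frame satisfies
$$\sum_{s_k\le r}\int f|e_k|^2=\frac{r^2}{4\pi}\int f+o(r^2)\qquad(f\in L^1(M)). \tag{5}$$

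## 3. Matrix elements across a sharp cutoff

In this section we fix a frame and write $V_{jk}=\langle Ve_k,e_j\rangle$. Define a finite measure $\sigma$ on $\mathbb R$ by
$$\int e^{it\omega}\,d\sigma(\omega)=C(t):=\int_{SM}(V\circ\Phi_t)\,V\,dm .$$
For real $V$ this is the spectral measure of $V$ under the flow, and it is positive and even. For complex $V$ it is an even complex measure, by polarization. The mean ergodic theorem gives $\sigma(\{0\})=\int(V^{\rm av})^2dm$, so
$$\sigma\big((0,\infty)\big)=\frac12\int_{SM}(V-V^{\rm av})^2\,dm. \tag{6}$$

**Lemma 1.** *Let $V\in L^2$ be real, and put $a_j(f)=\sum_k|V_{jk}|^2f(s_k-s_j)$.*

*(a) If $f$ is bounded and continuous, then $r^{-2}\sum_{s_j\le r}a_j(f)\to\frac1{4\pi}\int f\,d\sigma$.*

*(b) If $f\in C_c^\infty(\mathbb R)$ is odd, then $\sum_{s_j\le r}|a_j(f)|=o(r^2)$.*

*(c) If $f\in C_c^\infty(\mathbb R)$, then*
$$\lim_{J\to\infty}\limsup_{\Lambda\to\infty}\frac1{\Lambda^2}\int_0^\Lambda\Big|\frac1J\sum_{r<s_j\le r+J}a_j(f)-\frac r{2\pi}\int f\,d\sigma\Big|\,dr=0 .$$

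*Proof.* Write $T(t)=e^{itP}Te^{-itP}$, and put $c_j(t)=a_j(e^{it\,\cdot})=\langle V(t)e_j,Ve_j\rangle$. We claim that for each $t$ and $\varepsilon>0$ there is a self-adjoint $B\in\Psi$ with
$$\Big|\int b\,dm-C(t)\Big|\le\varepsilon,\qquad \limsup_{r\to\infty}\frac1{r^2}\sum_{s_j\le r}|c_j(t)-\langle Be_j,e_j\rangle|\le\varepsilon. \tag{7}$$

Consider the seminorm defined by $N(T)^2=\limsup r^{-2}\sum_{s_j\le r}\|Te_j\|^2$. It vanishes on compact operators, and $N(T(t))=N(T)$. By (5) and (T2), $4\pi N(f)^2=\|f\|_2^2$ for $f\in L^2(M)$, and $4\pi N(B)^2=\|b\|_2^2$ for $B\in\Psi$. Choose, in this order:

* a real $V_1\in C_c^\infty(M^\circ)$ close to $V$ in $L^2$;
* an operator $B_1\in\Psi$, microsupported in $O_t$, with real principal symbol $b_1$ close to $V_1$ in $L^2(SM)$;
* a real $\psi\in C_c^\infty(M^\circ)$, equal to $1$ on $\operatorname{supp}V_1$, with $\|B_1\|\,\|1-\psi\|_2$ small.

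Replace $c_j(t)$ by $\langle B_1(t)\psi e_j,V_1e_j\rangle=\langle V_1\psi B_1(t)\psi e_j,e_j\rangle$. By Cauchy–Schwarz, the error, averaged as in (7), is at most
$$N(V-B_1)N(V)+N(B_1)N(V-V_1)+\|B_1\|N(1-\psi)N(V_1),$$
which is as small as we wish. By (T3), $V_1\psi B_1(t)\psi$ is, modulo compact operators, an element of $\Psi$ with the real principal symbol $V_1\,(b_1\circ\Phi_t)$. Its self-adjoint part $B$ satisfies (7).

By (7) and (T2), $r^{-2}\sum_{s_j\le r}c_j(t)\to C(t)/4\pi$ for every $t$. Lévy's continuity theorem gives (a).

Since $\langle Be_j,e_j\rangle$ is real, (7) gives $\sum_{s_j\le r}|\operatorname{Im}c_j(t)|=o(r^2)$. This is (b) for the function $\sin t\omega$.

By (T2),
$$\frac1J\sum_{r<s_j\le r+J}\langle Be_j,e_j\rangle=\frac r{2\pi}\int b\,dm+O_B\Big(J+\frac rJ\Big)\qquad (J\ge1).$$
Together with (7), this shows that for $f(\omega)=e^{it\omega}$ the upper limit in (c) is at most $2\varepsilon+O_B(1/J)$. So (c) holds for these functions.

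Statements (b) and (c) now follow by Fourier inversion and dominated convergence in $t$. The domination comes from $|c_j(t)|\le\|Ve_j\|^2$ and (5). ∎

**Lemma 2.** *Let $V\in L^2(M;\mathbb C)$ and $g\in C_c^\infty(0,\infty)$, and put*
$$F(r)=\sum_{s_j\le r<s_k}V_{jk}V_{kj}\,\frac{g(s_k-s_j)}{s_k-s_j}.$$
*Then $\int_0^\Lambda\big|F(r)-\frac r{2\pi}\int g\,d\sigma\big|\,dr=o(\Lambda^2)$.*

*Proof.* By polarization we may assume that $V$ is real, so $V_{jk}V_{kj}=|V_{jk}|^2$. Let $f(\omega)=g(|\omega|)/\omega$. This function is odd, so in $\sum_{s_j\le r}a_j(f)$ the terms with $s_j,s_k\le r$ cancel in pairs. Therefore
$$F(r)=\sum_{s_j\le r}a_j(f).$$
By Lemma 1(b), the total variation of $F$ on $[0,\Lambda]$ is $o(\Lambda^2)$. Hence, for fixed $J$, the moving average $F_J(r)=J^{-1}\int_r^{r+J}F$ satisfies $\int_0^\Lambda|F-F_J|=o(\Lambda^2)$.

On the other hand,
$$F_J(r)=\frac1J\sum_{s_j<s_k}|V_{jk}|^2g(s_k-s_j)\,\frac{|[s_j,s_k]\cap[r,r+J]|}{s_k-s_j}.$$
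The last fraction equals $\mathbf 1_{\{r<s_j\le r+J\}}$ unless $r$ or $r+J$ lies in $[s_j,s_k]$. For each contributing pair, this happens on a set of $r$ of measure at most $2\max\operatorname{supp}g$. So, by (5),
$$\int_0^\Lambda\Big|F_J(r)-\frac1J\sum_{r<s_j\le r+J}a_j(g)\Big|\,dr\le \frac{C(\Lambda+J)^2}{J}.$$
Divide by $\Lambda^2$, let $\Lambda\to\infty$ and then $J\to\infty$, and apply Lemma 1(c). ∎

## 4. Admissible partitions

Here we use the frame $(\varphi_k,r_k)$. For a fixed partition, the square root of the left side of (3) is a seminorm in $V$, bounded by $C\|V\|_2$. So the potentials for which the partition is admissible form a closed subspace of $L^2$. It contains the constants and is invariant under complex conjugation.

**Potentials with $V^{\rm av}=0$.** The spectral measures of $\operatorname{Re}V$ and $\operatorname{Im}V$ then have no atom at $0$. By Lemma 1(a), (3) holds even without the restriction $k\not\sim j$. Thus singletons are admissible, and
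$$\sum_{\lambda_k\le E}|V_{kk}|^2=o(E). \tag{8}$$

**The disk.** Use the eigenfunctions $cJ_\ell(r_k\rho)e^{i\ell\vartheta}$. For almost every value of the angular momentum, the flow on the corresponding invariant torus is ergodic. Hence $V^{\rm av}$ is rotation invariant, and $V^{\rm av}=0$ when $V$ has angular mean zero.

If $V$ is radial, then $V_{jk}\neq0$ only for eigenfunctions with the same $\ell$. Distinct positive zeros of $J_\ell$ are more than $3$ apart, so (3) is trivial. By linearity, singletons are admissible for every $V$.

The explicit value in Section 1.2 follows by averaging $v$ over a chord at distance $p$ from the centre. The distribution of $p$ under $m$ is $4\sqrt{1-p^2}\,dp$.

**Proof of Theorem C(a).** Let $(V_l)_{l\ge1}$ be dense in the unit ball of real $L^2(M)$. Give the pair $(j,k)$ the weight $\beta_{jk}=\sum_l2^{-l}|(V_l)_{jk}|^2$. By Lemma 1(a) and (T1), the measures
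$$\tau_r=r^{-2}\sum_{r_j\le r}\sum_k\beta_{jk}\,\delta_{r_k-r_j}$$
converge weakly to a finite measure $\tau$. Choose a nonincreasing function $\delta(r)\in(0,1]$ tending to zero so slowly that
$$\liminf_{r\to\infty}\tau_r([-\delta(r),\delta(r)])\ge\tau(\{0\}).$$

Call $(j,k)$ *close* if $|r_j-r_k|\le\delta(r_j)$. Consider the pairs with $r_j\le r$ and $|r_j-r_k|\le\varepsilon$ that are not close. Their total weight is at most
$$r^2\big(\tau([-\varepsilon,\varepsilon]\setminus\{0\})+o(1)\big),$$
so they do not contribute to (3). It remains to find a partition that separates few close pairs.

For each integer $p\ge1$ put $d_p=\delta(2^{p-1})^{1/2}$, and cut $[2^p,2^{p+1})$ at the points of $\theta_p+d_p\mathbb Z$. A close pair separated by such a cut has $2^{p-1}\le r_j\le2^{p+2}$, and hence $|r_j-r_k|\le d_p^2$. It is therefore separated for at most a fraction $d_p$ of the offsets $\theta_p\in[0,d_p)$.

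By averaging, we can choose $\theta_p$ so that no cut equals any $r_k$ and the separated close pairs have total weight at most $Cd_p4^p$. Since $d_p\to0$, the cuts define a partition, and the separated close pairs with $r_j\le r$ have total weight $o(r^2)$. Thus (3) holds for every $V_l$, and so for every $V$. ∎

## 5. Proof of Theorem C(b)

Each cluster matrix is Hermitian or of size one, so it has an orthonormal eigenbasis $(e_k)_{k\in I}$. Then $\nu_k=\langle(H+V)e_k,e_k\rangle$.

By (T1), $\|e_k\|_\infty\le C(1+r_k)$. Splitting $V$ into a bounded part and a part with small $L^2$ norm gives $\|Ve_k\|=o(r_k)$. Since the cluster widths tend to zero, it follows that
$$\nu_k=\lambda_k+o(r_k). \tag{9}$$
Put $x_k=\operatorname{Re}\nu_k$ and $s_k=\max(x_k,0)^{1/2}$. Then $(e_k,s_k)$ is a frame. In this section all matrix elements refer to it.

Define $A$ by $Ae_k=\nu_ke_k$. It has the same domain as $H$. Write $H+V=A+W$. Then $W_{jk}=0$ for $j\sim k$, and $W_{jk}=V_{jk}$ otherwise. Put
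$$w_{jk}=\tfrac12\big(|W_{jk}|^2+|W_{kj}|^2\big),\qquad p_j=1+\|Ve_j\|^2 .$$
By Parseval's identity and (5),
$$\sum_kw_{jk}\le p_j,\qquad\sum_{x_j\le X}p_j\le CX\quad(X\ge1). \tag{10}$$
The sum of $w_{jk}$ over a pair of clusters does not depend on the bases chosen in them. Since the widths tend to zero, (3) gives
$$\lim_{\varepsilon\to0}\limsup_{X\to\infty}\frac1X\sum_{x_j\le X,\ |s_k-s_j|\le\varepsilon}w_{jk}=0. \tag{11}$$

### Step 1. Good energies

For large $D$, let
$$\mathcal G_D=\Big\{E\ge1:\ \sum_{|x_j-E|\le u}p_j\le Du\ \text{ for all }u>0\Big\}.$$
The complement of $\mathcal G_D$ has upper density at most $C/D$. Indeed, let $E\le X$. For $u\ge X$ the required inequality follows from (10). For $u<X$ it involves only the measure $\sum_{x_j\le2X}p_j\delta_{x_j}$, which has mass at most $CX$, and the Hardy–Littlewood maximal inequality applies.

For $E\in\mathcal G_D$ we have $1\le p_j\le D|x_j-E|$ for all $j$. Integration by parts gives
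$$\sum_{|x_j-E|\ge u}\frac{p_j}{(x_j-E)^2}\le\frac{2D}u,\qquad\sum_j\frac{p_j}{(x_j-E)^2+y^2}\le\frac{\pi D}{2|y|}. \tag{12}$$
Define
$$\eta(E)^2=\sum_{j,k}\frac{w_{jk}}{|x_j-E|\,|x_k-E|},\qquad Z_u(E)=\sum_{|x_j-E|<u,\ |x_k-E|<u}w_{jk}.$$
To the terms of $\eta^2$ in which one of the two distances is at least $u$, apply Cauchy–Schwarz. Then use (10) and the first bound in (12), once with $u$ and once with $1/D$. This gives
$$\eta(E)^2\le D^2Z_u(E)+4D^{3/2}u^{-1/2}\qquad(E\in\mathcal G_D).$$
For fixed $u$, (11) implies
$$\int_0^XZ_u\,dE\le2u\sum_{x_j\le X+u,\ |x_k-x_j|<2u}w_{jk}=o(X).$$
Since $u$ is arbitrary, we conclude that
$$\{E\in\mathcal G_D:\eta(E)>\varepsilon\}\ \text{ has density zero for every }\varepsilon>0. \tag{13}$$

### Step 2. Reduction to second order

Put
$$L(E)=\sum_{x_j<E<x_k}\frac{W_{jk}W_{kj}}{\nu_k-\nu_j}.$$
Let $E\in\mathcal G_D$ satisfy $\eta(E)\le\frac12$. We show that the two sums in (4) have equally many terms, and that
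$$\Big|\sum_{\operatorname{Re}\mu_k<E}\mu_k-\sum_{x_k<E}\nu_k+L(E)\Big|\le C_D\,\eta(E). \tag{14}$$

Let $R=(A-z)^{-1}$ and $T=WR$. Both are Hilbert–Schmidt by (10). Let $R^{1/2}$ be any diagonal square root of $R$. Let $K$ be the operator with matrix $(\nu_j-z)^{-1/2}W_{jk}(\nu_k-z)^{-1/2}$. Its Hilbert–Schmidt norm $\kappa(z)$ satisfies
$$\kappa(z)^2=\sum_{j,k}\frac{w_{jk}}{|\nu_j-z|\,|\nu_k-z|}\le\sum_j\frac{p_j}{|\nu_j-z|^2}. \tag{15}$$

We have $R^{1/2}T=KR^{1/2}$. So every eigenvalue of the compact operator $T$ is an eigenvalue of $K$, and $T^n$ and $K^n$ have the same diagonal. Hence the spectral radius of $T$ is at most $\kappa$, and $|\operatorname{Tr}T^n|\le\kappa^n$ for $n\ge2$.

On the line $z=E+iy$ we have
$$|\operatorname{Im}\nu_j|\le p_j\le D|x_j-E|\le D|\nu_j-z|,$$
so $|x_j-z|\le(1+D)|\nu_j-z|$. By (12) and (15),
$$\kappa(E+iy)\le\min\big(\eta(E),\,C_D|y|^{-1/2}\big),\qquad\int_{\mathbb R}\kappa(E+iy)^3dy\le C_D\,\eta(E). \tag{16}$$

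Let $\Gamma$ be the positively oriented boundary of the half-disk $\{|z-E|<Y,\ \operatorname{Re}z<E\}$. By (9), $\arg(\nu_j-E)\to0$. So for large $Y$ we have $|\nu_j-z|\ge c(|x_j-E|+Y)$ on the semicircle, and there $\kappa^2=O(1/Y)$ by (12) and (15).

Thus $\kappa\le\frac12$ on $\Gamma$ for all large $Y$. The resolvent
$$R_V=(H+V-z)^{-1}=R\sum_{n\ge0}(-T)^n$$
therefore exists on all these contours. In particular, for large $Y$, the contour $\Gamma$ encloses every $\mu_k$ and every $\nu_k$ with real part less than $E$.

The function
$$f(z)=\sum_{n\ge2}\frac{(-1)^{n-1}}n\operatorname{Tr}T^n$$
is holomorphic and single-valued near $\Gamma$. We have $T'=TR$, and $\operatorname{Tr}RT=0$ because $W_{kk}=0$. Therefore $f'=\operatorname{Tr}(R-R_V)$. Integrating $f'$ over $\Gamma$ shows that the numbers of enclosed eigenvalues agree. Integrating $zf'$ by parts gives
$$\sum_{\operatorname{Re}\mu_k<E}\mu_k-\sum_{x_k<E}\nu_k=-\frac1{2\pi i}\oint_\Gamma f\,dz .$$

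The term $n=2$ of $f$ is $-\frac12\sum_{j,k} W_{jk}W_{kj}(\nu_j-z)^{-1}(\nu_k-z)^{-1}$. By the residue theorem it contributes $-L(E)$. The remaining terms have sum at most $\kappa^3$ in absolute value. Their integral is $O(Y^{-1/2})$ over the semicircle and is bounded by (16) over the segment. Letting $Y\to\infty$ proves (14).

### Step 3. The second-order term

We show that
$$L(E)\to\frac1{4\pi}\,\sigma\big((0,\infty)\big)\quad\text{in mean}. \tag{17}$$
Take $g\in C_c^\infty(0,\infty)$ with $0\le g\le1$ and $g=1$ on $[\varepsilon,1/\varepsilon]$. Let $L_g$ be the sum $L$ with the factor $g(s_k-s_j)$ inserted.

A pair $(j,k)$ contributes to $L(E)$ only for $E\in(x_j,x_k)$, and there its contribution has modulus at most $w_{jk}/(x_k-x_j)$. Hence
$$\frac1X\int_0^X|L-L_g|\,dE\le\frac1X\sum_{x_j\le X,\ |s_k-s_j|\notin[\varepsilon,1/\varepsilon]}w_{jk}.$$
The upper limit of the right side as $X\to\infty$ tends to zero with $\varepsilon$. For $|s_k-s_j|<\varepsilon$ this is (11). For $|s_k-s_j|>1/\varepsilon$ it follows from Lemma 1(a), since $w_{jk}\le|(\operatorname{Re}V)_{jk}|^2+|(\operatorname{Im}V)_{jk}|^2$.

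Now fix $g$ and let $E\to\infty$. The pairs contributing to $L_g(E)$ eventually lie in different clusters, so $W_{jk}W_{kj}=V_{jk}V_{kj}$. By (9), uniformly over these pairs,
$$\nu_k-\nu_j=2\sqrt E\,(s_k-s_j)(1+o(1)).$$
With $F$ as in Lemma 2, for $E\notin\{x_k\}$ we obtain
$$L_g(E)=\frac{F(\sqrt E)}{2\sqrt E}+o(1)\sum_{x_j<E<x_k}\frac{w_{jk}}{x_k-x_j}.$$
The last sum has integral $O(X)$ over $[0,X]$, by (10). Lemma 2, with $E=r^2$, now shows that $L_g\to\frac1{4\pi}\int g\,d\sigma$ in mean. Letting $\varepsilon\to0$ proves (17).

Finally, combine (6), (13), (14) and (17). For each $\varepsilon>0$, consider the set of $E$ where the numbers of terms in (4) differ, or where the two sides of (4) differ by more than $\varepsilon$. This set has upper density at most $C/D$. Since $D$ is arbitrary, it has density zero. ∎

## 6. Proofs of Theorem A and Corollary B

If the flow is ergodic, $V^{\rm av}$ is always constant. The same holds on a flat torus, because almost every linear flow is ergodic. Polygons are treated in Section 8.

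**Convergence in density.** Adding a constant to $V$ does not change $S$, so assume $V^{\rm av}=\langle V\rangle=0$. By Section 4, Theorem C(b) applies with $\nu_k=\lambda_k+V_{kk}$.

By (8), (9) and Cauchy–Schwarz, the set of $E\in[0,X]$ lying between $\lambda_k$ and $\operatorname{Re}\nu_k$ for some $k$ has measure at most $\sum_{\lambda_k\le2X}|V_{kk}|=o(X)$. So for $E$ in a set of density one, the three conditions $\lambda_k\le E$, $\operatorname{Re}\nu_k<E$ and $\operatorname{Re}\mu_k<E$ select the same indices. For these $E$, the left side of (4) equals $S(E)$. This proves (2).

**Convergence in mean.** This follows from the next lemma, which holds on every $M$.

**Lemma 3.** *Let $V\in L^2$ be real with $\langle V\rangle=0$. Put $Q=\frac1{8\pi}\int V^2$ and*
$$G(E)=\sum_k(E-\mu_k)_+-\sum_k(E-\lambda_k)_++\sum_{\lambda_k\le E}V_{kk}.$$
*If $-S\to Q$ in density, then $-S\to Q$ and $G\to Q$ in mean.*

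*Proof.* Ky Fan's minimum principle gives $S\le0$. The inequality $\sum_k(E-\mu_k)_+\ge\sum_{\lambda_k\le E}(E-\mu_k)$ gives $-S\le G$. Moreover,
$$t^2\int_{\mathbb R}e^{-tE}G\,dE=\operatorname{Tr}e^{-t(H+V)}-\operatorname{Tr}e^{-tH}+t\operatorname{Tr}Ve^{-tH}.$$

The right side is the sum of the traces of the terms of order $n\ge2$ in the Dyson series for $e^{-t(H+V)}$. By (T1), $\|Ve^{-sH}\|_{HS}\le Cs^{-1/2}$ for $s\le1$. So the term of order $n\ge2$ has trace norm at most $C^nt^{n/2}/\Gamma(1+n/2)$, and the terms with $n\ge3$ total $O(t^{3/2})$.

By convexity of the exponential and the symmetry of $|V_{jk}|$, the term $n=2$ has trace
$$\int_0^t(t-s)\sum_{j,k}|V_{jk}|^2e^{-(t-s)\lambda_j-s\lambda_k}ds\le\frac{t^2}2\sum_je^{-t\lambda_j}\|V\varphi_j\|^2.$$
By (5), the right side is $tQ+o(t)$.

Let $F$ be either $-S$ or $G$. We have shown that $\limsup_{t\downarrow0}t\int_0^\infty e^{-tE}F\,dE\le Q$. The bounded function $(Q-F)_+$ tends to zero in density. Since $|F-Q|=F-Q+2(Q-F)_+$, it follows that $t\int_0^\infty e^{-tE}|F-Q|\,dE\to0$. Take $t=1/X$. ∎

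**Proof of Corollary B.** Convergence in mean gives
$$\sum_ke^{-t\lambda_k}(\mu_k-\lambda_k-V_{kk})=t\int_0^\infty e^{-tE}S(E)\,dE\to-\frac1{8\pi}\int V^2 .$$
It remains to find the limit of $\sum_k e^{-t\lambda_k}V_{kk}=\int V(x)h_t(x,x)\,dx$. On a closed surface, $h_t(x,x)=\frac1{4\pi t}+\frac{K_M}{12\pi}+O(t)$ uniformly. This proves (a).

On a polygon, $h_t(x,x)$ agrees locally, up to $O(e^{-c/t})$, with the heat kernel of a plane, a half-plane or a sector. In a half-plane it equals $(1-e^{-y^2/t})/4\pi t$, where $y$ is the distance to the boundary. For each side $e$, let $\Pi_e$ be the half-strip erected inward on $e$, with height coordinate $y_e$. By scaling,
$$\mathbf 1_M\Big(h_t(x,x)-\frac1{4\pi t}\Big)+\sum_e\mathbf 1_{\Pi_e}\frac{e^{-y_e^2/t}}{4\pi t}=\sum_v\frac1t\,k_v\Big(\frac{x-v}{\sqrt t}\Big)+o(1)\quad\text{in }L^1(\mathbb R^2).$$
Here $k_v\in L^1(\mathbb R^2)$ is the left side at $t=1$ for the infinite sector at $v$. The sector computation in [BS] gives $\int k_v=(\pi^2-\theta_v^2)/(24\pi\theta_v)$.

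Integrate this identity against a compactly supported $C^1$ extension of $V$, expanding $V$ to first order in $y_e$. The result is
$$\int_M Vh_t=\frac{\int_MV}{4\pi t}-\frac{\int_{\partial M}V}{8\sqrt{\pi t}}+\frac1{8\pi}\int_{\partial M}\partial_nV+\sum_v\frac{\pi^2-\theta_v^2}{24\pi\theta_v}V(v)+o(1).$$
This proves (b). ∎

## 7. Proof of Theorem D

**(a)** Assume $\langle V\rangle=0$, and let $G$ be the function of Lemma 3 for the potential $aV$. Then $G\to a^2\|V\|_2^2/8\pi$ in mean. Peierls' inequality for the convex function $x\mapsto(E-x)_+$ gives $G\ge\sum_k\gamma_k$, where
$$\gamma_k(E)=(E-\lambda_k-aV_{kk})_+-(E-\lambda_k)_++aV_{kk}\mathbf 1_{\{\lambda_k\le E\}} .$$
Each $\gamma_k$ is nonnegative, is supported between $\lambda_k$ and $\lambda_k+aV_{kk}$, and has integral $a^2V_{kk}^2/2$. By Weyl's law, the union of these supports has upper density at most $C|a|$. Integrating $G$ over this union gives
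$$\frac{a^2}2\limsup_{X\to\infty}\frac1X\sum_{\lambda_k\le X}V_{kk}^2\le C|a|^3 .$$
Divide by $a^2$ and let $a\to0$.

On the unit disk, an eigenfunction with angular number $\ell\ne0$ satisfies $\ell^2\int|x|^{-2}|\varphi|^2\le\lambda$. By Cauchy–Schwarz, $\int|x|^2|\varphi|^2\ge\ell^2/\lambda$. Comparison with the annulus $0.9<|x|<1$ shows that the $n$-th eigenvalue with angular number $\ell$ is at most $\ell^2/0.81+Cn^2$.

So $\ell^2/\lambda\ge\frac34$ whenever $n\le c|\ell|$, and this holds for a positive proportion of the eigenfunctions. The mean of $|x|^2$ is $\frac12$. Hence the conclusion just proved fails for $V=|x|^2$.

**(b)** Let $\alpha_l$ be the Dirichlet eigenvalues of $-d^2/dx^2+q$, and put $d_l=\alpha_l-l^2-\frac2\pi\int_0^\pi q\sin^2lx\,dx$. The Kato–Temple inequality gives $d_l=O(1/l)$. Also $d_1<0$, because $\sin x$ is not an eigenfunction.

The eigenvalues of $H+V$ are $\alpha_l+n^2$, and $|\alpha_l-l^2|<\frac12$. So the jump of $S$ at an integer $E$ is $\sum_{l^2+n^2=E}d_l$.

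Take $E=N^2+1$. Every representation other than $(l,n)=(1,N)$ has $l^2\ge2N$, and there are $O(N^{1/4})$ of them by the divisor bound. So these jumps tend to $d_1\ne0$.

**(c)** Choose a smooth vector field $\xi$, compactly supported in the interior, with $\int\xi V<0$. Let $F_s$ be its flow, and let $U_s$ be the unitary push-forward by $F_s$ on $L^2$. Put $k(s)=\sum_{j\le N}\|\nabla U_s\varphi_j\|^2$.

By Ky Fan's principle, $k$ is minimal at $s=0$. A change of variables gives $|k''(s)|\le CN\lambda_N$ for $|s|\le1$ and large $N$. Hence $k(s)\le k(0)+Cs^2N\lambda_N$.

By the local Weyl law, for small $s>0$ and large $N$,
$$\sum_{j\le N}\int V|U_s\varphi_j|^2=\sum_{j\le N}\int(V\circ F_s)|\varphi_j|^2\le\sum_{j\le N}V_{jj}-csN .$$
Now apply Ky Fan's principle to $H+V$, with trial functions $U_s\varphi_j$. The $N$-th partial sum of (1) is at most $Cs^2N\lambda_N-csN$. Take $s=c/(2C\lambda_N)$ and use $\lambda_N\asymp N^{2/d}$. ∎

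## 8. Polygons

**Proposition 4.** *If $M$ is a polygon, then $V^{\rm av}=\langle V\rangle$ for every $V\in L^2(M)$.*

For rational polygons this follows from [KMS], as used in [MR]. For irrational triangles it follows from the ergodicity theorem of [O]. The method of [O], which builds on work of Forni and Moll, does not depend on the number of sides. We give a short version of it. Steps 1 and 2 follow [O], and Step 3 is arranged differently. Notation in this section is local.

*Proof.* Double the polygon and remove the finite set $\Sigma$ of vertices. This gives a connected oriented flat surface, whose geodesic flow $\Phi_t$ covers the billiard flow. Let $f$ be an invariant function on its unit tangent bundle, with $|f|\le1$. Write $f_n$ for its $n$-th angular Fourier component. It suffices to show that $f_0$ is constant, since then $V-\langle V\rangle$ is orthogonal to all invariant functions.

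In flat charts put $\eta_+=e^{i\theta}\partial_z$ and $\eta_-=e^{-i\theta}\partial_{\bar z}$. These operators are globally defined and commute. They shift the Fourier index by $\pm1$, and $\eta_+^*=-\eta_-$ formally. The generator of the flow is $X=\eta_++\eta_-$. Put $Z=\eta_+-\eta_-$. If $a$ is smooth with compact support and $b,\eta_\pm b\in L^2$, integration by parts gives
$$D(a,b):=\langle\eta_+a,\eta_+b\rangle=\langle\eta_-a,\eta_-b\rangle .$$

*Step 1. Regularization.* Fix $\delta>0$, and let $\varepsilon>0$ be small. Put $T=\delta/\varepsilon$ and
$$\tau(\zeta)=\inf\{|t|:\operatorname{dist}(\Phi_t\zeta,\Sigma)\le3\varepsilon\},\qquad\chi=\min(1,\tau/T).$$
Then $\chi f$ vanishes within distance $3\varepsilon$ of $\Sigma$. Since $\tau$ is $1$-Lipschitz along the flow, $|X(\chi f)|\le1/T$.

If $\chi(\zeta)<1$, the orbit of $\zeta$ is within $4\varepsilon$ of $\Sigma$ at one of the $O(T/\varepsilon)$ times in $\varepsilon\mathbb Z\cap[-T,T]$. By invariance of the measure, $m\{\chi<1\}\le C(T/\varepsilon)\varepsilon^2=C\delta$.

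Convolve $\chi f$ in the base variable, in flat charts and at fixed $\theta$, with a smooth radial probability kernel of radius $c\varepsilon$. Here $c<1$ is small enough that the disks involved are embedded. The result $v=v^\varepsilon$ has compact support, and
$$|v|\le1,\qquad|Xv|\le\varepsilon/\delta,\qquad|Zv|\le C/\varepsilon,\qquad|XZv|\le C/\delta .$$
Along a subsequence, $v^\varepsilon$ converges weakly in $L^2$ to some $u$ with $Xu=0$. Since $v^\varepsilon-\chi f\to0$ in distributions, $\|u-f\|_2^2\le C\delta$.

*Step 2. Energy bound.* We have $(Xv)_n=\eta_+v_{n-1}+\eta_-v_{n+1}$ and $(Zv)_n=\eta_+v_{n-1}-\eta_-v_{n+1}$. Therefore
$$\operatorname{Re}\langle(Xv)_n,(Zv)_n\rangle=D(v_{n-1},v_{n-1})-D(v_{n+1},v_{n+1}).$$
Also $D(v_n,v_n)\to0$ as $n\to\infty$, because $\eta_+v\in L^2$. Summing over $n=p+1,p+3,\dots$ gives
$$D(v_p,v_p)\le\|Xv\|\,\|Zv\|\le C/\delta\quad\text{for all }p.$$
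So $\eta_\pm v_p^\varepsilon\to\eta_\pm u_p$ weakly in $L^2$, and $\|\eta_\pm u_p\|^2\le C/\delta$ for all $p$.

*Step 3. The energy vanishes.* The equation $Xu=0$ says that $\eta_+u_{n-1}=-\eta_-u_{n+1}$ for all $n$. Since $XZ=\eta_+^2-\eta_-^2$, integration by parts gives
$$\langle(XZv)_n,u_n\rangle=D(v_{n-2},u_{n-2})-D(v_{n+2},u_{n+2}).$$
By Step 2, $D(v_n,u_n)\to0$ as $n\to\infty$. Summing over $n=2,6,10,\dots$ gives
$$D(v_0,u_0)=\langle XZv,\ u_2+u_6+u_{10}+\cdots\rangle .$$

Let $\varepsilon\to0$ along the subsequence. The functions $XZv^\varepsilon$ are bounded in $L^2$ and tend to $ZXu=0$ in distributions, so the right side tends to zero. The left side tends both to $\|\eta_+u_0\|^2$ and to $\|\eta_-u_0\|^2$. Hence $u_0$ is constant. Since $\|u_0-f_0\|_2^2\le C\delta$ and $\delta$ is arbitrary, $f_0$ is constant. ∎

## References

[BS] M. van den Berg, S. Srisatkunarajah, *Heat equation for a region in $\mathbb R^2$ with a polygonal boundary*, J. London Math. Soc. (2) 37 (1988), 119–127.

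[D] V. V. Dubrovskii, *The regularized trace of a power of the Laplace operator with potential in the square*, Math. Notes 60 (1996), 103–105.

[F] Z. Yu. Fazullin, *A trace formula for a bounded perturbation of the Laplace operator on a square* (Russian), Differ. Uravn. 58 (2022), no. 12, 1712–1715.

[FM] Z. Yu. Fazullin, Kh. Kh. Murtazin, *Regularized trace of a two-dimensional harmonic oscillator*, Sb. Math. 192 (2001), 725–761.

[GL] I. M. Gelfand, B. M. Levitan, *On a simple identity for the eigenvalues of a second-order differential operator*, Dokl. Akad. Nauk SSSR 88 (1953), 593–596.

[GN1] E. D. Galkovskii, A. I. Nazarov, *A general trace formula for the differential operator on a segment with the last coefficient perturbed by a finite signed measure*, arXiv:1612.02410.

[GN2] E. D. Galkovskii, A. I. Nazarov, *On the trace formula for higher-order ODO*, arXiv:1905.08558.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.

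[KMS] S. Kerckhoff, H. Masur, J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986), 293–311.

[MF] Kh. Kh. Murtazin, Z. Yu. Fazullin, *Non-nuclear perturbations of discrete operators and trace formulae*, Sb. Math. 196 (2005), 1841–1874.

[MR] J. Marklof, Z. Rudnick, *Almost all eigenfunctions of a rational polygon are uniformly distributed*, J. Spectr. Theory 2 (2012), 107–113.

[NSZ] A. I. Nazarov, D. M. Stolyarov, P. B. Zatitskiy, *The Tamarkin equiconvergence theorem and a first-order trace formula for regular differential operators revisited*, J. Spectr. Theory 4 (2014), 365–389.

[O] OpenAI, *Ergodicity of triangular billiards with an irrational angle*, preprint, 25 September 2026, github.com/openai/math.

[SD] V. A. Sadovnichii, V. V. Dubrovskii, *The classical regularized trace formula for eigenvalues of the Laplace–Beltrami operator with potential on the sphere $S^2$*, Dokl. Akad. Nauk SSSR 319 (1991), 61–62.

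[SP1] V. A. Sadovnichii, V. E. Podolskii, *Traces of operators with relatively compact perturbations*, Sb. Math. 193 (2002), 279–302.

[SP2] V. A. Sadovnichii, V. E. Podolskii, *Traces of operators*, Russian Math. Surveys 61 (2006), 885–953.

[SS] A. M. Savchuk, A. A. Shkalikov, *Trace formula for Sturm–Liouville operators with singular potentials*, Math. Notes 69 (2001), 387–400.

[SV] Yu. Safarov, D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, Amer. Math. Soc., 1997.

[W] A. Weinstein, *Asymptotics of eigenvalue clusters for the Laplacian plus a potential*, Duke Math. J. 44 (1977), 883–892.

[Ze] S. Zelditch, *Quantum transition amplitudes for ergodic and for completely integrable systems*, J. Funct. Anal. 94 (1990), 415–436.

[Zy] T. V. Zykova, *Regularized trace of the Laplace–Beltrami operator perturbed by the function on manifolds with specially perturbed sphere metric*, arXiv:1404.4810.

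[ZZ] S. Zelditch, M. Zworski, *Ergodicity of eigenfunctions for ergodic billiards*, Comm. Math. Phys. 175 (1996), 673–682.
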